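# Mean flow at infinite Prandtl number: Rayleigh-Bénard convection with a temperature dependent viscosity

Claude

*Autonomous unpublished manuscript*

The large scale mean flow of curved convection rolls is commonly taken to vanish at infinite Prandtl number $P$. We show that it survives when the viscosity depends on temperature. Between rigid plates a $P$-independent term of either sign is added to $1/P$, and it can make the rolls selected by target patterns unstable. Between free plates we obtain an exact instability criterion at any Rayleigh number. It implies that at $P=\infty$ an arbitrarily weak viscosity variation can destabilize every roll near onset, if the aspect ratio is large enough.

## I. INTRODUCTION

Extended patterns are often governed by weak effects of long range [1]. In Rayleigh-Bénard convection (RBC) the principal example is the mean flow, a depth-averaged current which is driven by distorted rolls and which advects them in turn [2-5].

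From experiments near the gas-liquid critical point, Assenheimer and Steinberg [6] concluded that the mean flow remains important at $P>1$, because a large aspect ratio $\Gamma$ makes up for its weakness. They also found labyrinths in a strongly non-Boussinesq fluid at $P\sim100$, and suggested mean flow as the cause.

The existing theory limits how far this conclusion can reach. Its mean flow is driven by Reynolds stresses, so it decays like $1/P$ [2-5,7]. At $P=\infty$ and constant viscosity the vertical vorticity vanishes identically, whatever $\Gamma$. The wavenumber selected by targets then lies on the zig-zag boundary [3,4,8].

Here we remove this limit. We show that:

(*i*) between rigid plates the mean flow coefficient has a $P$-independent part, given by an explicit formula for any viscosity law with a regular onset;

(*ii*) if the viscosity at both plates exceeds its midplane value by a small fraction $\delta$, then $1/P$ is replaced by $1/P+0.27\,\delta$;

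(*iii*) for $\delta<0$ the mean flow reverses at large $P$, and the rolls selected by targets become transversely unstable;

(*iv*) between free plates at $P=\infty$, one mean stress gives a sufficient condition for instability at any amplitude and viscosity contrast;

(*v*) in that case an arbitrarily weak exponential or linear viscosity law leaves no stable roll near onset.

Two lines of earlier work are closest. Variable viscosity is known to generate vertical vorticity in three-dimensional convection cells [9], although its classical role near onset is to select hexagons [10]. With free plates, the inertial mean flow is known to destroy much of the stability balloon [11,12]. To our knowledge, the large scale flow driven by viscous stresses has not been calculated before, and (*i*)-(*v*) are new. Our treatment of undulations and targets follows Refs. [3,4].

---

### *Equations and rolls*

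In units of the depth and the thermal diffusion time, the layer is $|z|<1/2$ and

$$P^{-1}(\partial_t{\bf u}+{\bf u}\cdot\nabla{\bf u})=\nabla\cdot\Pi+RT{\bf e}_z,\qquad \nabla\cdot{\bf u}=0,\qquad \partial_tT+{\bf u}\cdot\nabla T=\Delta T .$$

Here ${\bf u}=(u,v,w)$, $\Pi=-pI+2\mu(T)e({\bf u})$, $e$ is the symmetric velocity gradient, and $\mu$ is smooth and positive. We have $T=\mp1/2$ at $z=\pm1/2$. Brackets denote the average over a periodic cell. A weak variation is written $\mu=M(\gamma T)$, with $M(0)=1$ and $\gamma$ small. The reflection $(z,T)\to(-z,-T)$ maps $\gamma$ to $-\gamma$.

Let $\eta(z)=\mu(-z)$ and $b(z)=(d\mu/dT)(-z)$. A linear mode of the conduction state with planform $f(x,y)$ and wavenumber $k=\sqrt\kappa$ has temperature $\Theta(z)f$, vertical velocity $W(z)f$ and horizontal velocity $W'\nabla f/\kappa$. Its growth rate is $\sigma(\kappa,R)$. On the neutral curve $R=R_0(k)$ it satisfies $\kappa\Theta-\Theta''=W$ and, for all admissible $V$,

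$$\int\eta\,[4\kappa W'V'+(W''+\kappa W)(V''+\kappa V)]\,dz=R\kappa\int\Theta V\,dz. \tag{1}$$

We call the onset at $(R_c,k_c)$ *regular* if the neutral mode is simple, its higher harmonics are damped, and $\sigma_R>0$, $\sigma_\kappa=0$, $\sigma_{\kappa\kappa}<0$. This is classical for constant viscosity [13] and persists for small $\gamma$.

A smooth family of steady rolls $({\bf u}_0,T_0,p_0)$ then bifurcates [14], with $T_0=-z+A\Theta\cos kx+O(A^2)$. The fields $T_0,w_0,p_0$ are even in $x$, and $u_0$ is odd. A shift by half a period changes the sign of $A$. We write $N=\langle w_0T_0\rangle$ and $\epsilon=R/R_c-1$.

---

## II. MEAN FLOW BETWEEN RIGID PLATES

Consider the zig-zag eigenmode, in which the rolls are displaced along $x$ by $\phi\propto e^{iqy+\lambda t}$. Its mean flow is the net flux $J(y)$ along $x$, that is, the average of the perturbation velocity over $x$ and $z$.

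Let $h$ be the Poiseuille profile, $(\eta h')'=-1$ with $h(\pm\frac12)=0$, and let $S=W''/\kappa+W$. A subscript $\kappa$ denotes the derivative along the neutral curve at $k_c$.

**Theorem 1.** *Suppose the plates are rigid, the onset is regular, and $0<P\le\infty$. For $k=k_c+O(A^2)$,*

$$J=\tfrac12A^2\phi_{yy}\,[G+O(A^2+q^2)],\qquad G=G_\mu+G_{\rm in}/P, \tag{2}$$

*where*

$$G_\mu=\int b\,\big[2h\Theta W'+\kappa h'(\Theta S_\kappa-S\Theta_\kappa)\big]dz, \tag{3}$$

$$G_{\rm in}=\int\big[(hW'^2+h'WW')/\kappa-h'(WW'_\kappa-W'W_\kappa)\big]dz. \tag{4}$$

The term $G_{\rm in}/P$ is the familiar one. The term $G_\mu$ does not contain $P$.

*Proof.* Hats denote perturbations. We work in the class where $\hat T,\hat v,\hat w,\hat p$ are odd in $x$ and $\hat u$ is even. The pressure has no constant part in this class, so the linearized problem is a regular elliptic family down to $q=0$. The parameter $1/P$ multiplies only lower order terms.

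At $A=q=0$ and $k=k_c$, zero is a simple eigenvalue, with $\hat T=\Theta\sin kx$. The eigenvalue and eigenvector therefore continue smoothly in $(A,q,k,1/P)$. With this normalization the flux is odd in $A$ and even in $q$. It vanishes at $q=0$, where the mode is a translation. Hence it suffices to compute its $Aq^2$ coefficient at $k=k_c$. Multiplication of the eigenvector by $Ak\phi$ then gives the form (2).

To the required order the roll has

$$u_0=-A(W'/k)\sin kx,\qquad w_0=AW\cos kx .$$

The first harmonic of the perturbation is the linear mode with $\kappa_q=\kappa+q^2$:

$$(\hat T,\hat w)=Ak\phi\,(\Theta_q,W_q)\sin kx,\qquad \hat u=A\kappa\phi\,\frac{W_q'}{\kappa_q}\cos kx,\qquad \hat v=Ak\phi_y\frac{W_q'}{\kappa_q}\sin kx .$$

Since $\sigma_\kappa=0$, we have $\Theta_q=\Theta+q^2\Theta_\kappa+O(q^4)$, and likewise for $W_q$ and $S_q$. The shear rates are

$$\partial_zu_0+\partial_xw_0=-AkS\sin kx,\qquad \partial_z\hat u+\partial_x\hat w=A\kappa\phi S_q\cos kx,$$

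$$\partial_y\hat u+\partial_x\hat v=2A\kappa\phi_y\,(W'_q/\kappa_q)\cos kx .$$

The roll changes the viscosity by $bA\Theta\cos kx$, and the perturbation changes it by $b\hat T$. Averaging over $x$, the quadratic parts of the viscous and Reynolds stresses are, to leading order in $q$,

$$\Sigma_{xy}=\tfrac12A^2\phi_y\Big[2b\Theta W'+\frac{W'^2}{P\kappa}\Big],$$

$$\Sigma_{xz}=-\tfrac12A^2\phi_{yy}\Big[\kappa b(\Theta S_\kappa-S\Theta_\kappa)-\frac1P\Big(WW'_\kappa-W'W_\kappa-\frac{WW'}\kappa\Big)\Big].$$

The $x$-averaged velocity $\bar u$ is of order $q^2$, so its time derivative and its diffusion along $y$ are of higher order. Thus

$$(\eta\bar u')'+\partial_y\Sigma_{xy}+\partial_z\Sigma_{xz}=0,\qquad \bar u(\pm\tfrac12)=0 .$$

Multiplying by $h$ and integrating by parts gives $J=\int(h\,\partial_y\Sigma_{xy}-h'\Sigma_{xz})\,dz$. This is (2)-(4). ∎

## III. STRENGTH AND SIGN OF THE NEW TERM

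It remains to show that $G_\mu$ does not vanish. We normalize the mode by $2\int\Theta\cos\pi z\,dz=1$.

**Theorem 2.** *For $\mu=M(\gamma T)$ and rigid plates,*

$$G_\mu=\gamma^2\big[\tfrac12\,g\,M''(0)+g_1M'(0)^2\big]+O(\gamma^4), \tag{5}$$

*where $g$ and $g_1$ do not depend on $M$, and $g>1$. Hence the mean flow survives at $P=\infty$ for small $\gamma\neq0$, except possibly when $(M'(0),M''(0))$ lies on one parabola. Both signs occur.*

*Proof.* By the reflection symmetry, $G_\mu$ is even in $\gamma$. We have $b=\gamma M'(0)-\gamma^2M''(0)z+O(\gamma^3)$. At $\gamma=0$ the bracket in (3) is odd in $z$, and its first correction is proportional to $\gamma M'(0)$. This gives (5), with

$$g=-4\int zh\,\Theta W'\,dz+2\kappa\int z^2(\Theta S_\kappa-S\Theta_\kappa)\,dz .$$

Here $h=(\frac14-z^2)/2$, and $\Theta,W$ belong to the constant viscosity problem.

We evaluate $g$ with the sine series that goes back to Jeffreys [13]. Put $\zeta=z+\frac12$, $d_j=j^2\pi^2+\kappa$ and $\Delta_j=d_j^3-R\kappa$. Multiply $(\partial_z^2-\kappa)^2W=R\kappa\Theta$ by $\sin j\pi\zeta$, with $j$ odd, and integrate by parts. The boundary term is proportional to $j$, so

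$$(\Theta,W,S)=\sum_{j\ {\rm odd}}\theta_j\,(1,d_j,s_j)\sin j\pi\zeta,\qquad \theta_j=\frac{j\Delta_1}{\Delta_j},\qquad s_j=\kappa-\frac{j^4\pi^4}\kappa .$$

Since $dR_0/d\kappa=0$, the logarithmic $\kappa$-derivative of $\theta_j$ is $L_j-L_1$, where $L_j=-(3d_j^2-R)/\Delta_j$. Define

$$a_l=l\,d_l\theta_l,\qquad c_{jl}=\theta_l\big[1+l^4\pi^4/\kappa^2+s_l(L_l-L_j)\big].$$

Elementary integration gives

$$g=\sum_{j,l\ {\rm odd}}\theta_j\,(a_lY_{jl}+2\kappa\,c_{jl}Z_{jl}), \tag{6}$$

$$Y_{jl}=\frac6{\pi^2}\Big[\frac1{(j+l)^3}+\frac1{(j-l)^3}\Big],\qquad Z_{jl}=\frac1{\pi^2(j-l)^2}-\frac1{\pi^2(j+l)^2}.$$

For $j=l$, the singular term is omitted in $Y$ and replaced by $1/24$ in $Z$.

The standard values $R_c=1707.76$ and $k_c=3.1163$ give:

| $j$ | $\theta_j$ | $a_j$ | $L_j$ |
|---|---|---|---|
| 1 | $1$ | $19.581$ | $-0.06142$ |
| 3 | $-0.028964$ | $-8.562$ | $-0.02917$ |
| 5 | $-0.002694$ | $-3.454$ | $-0.01161$ |
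| 7 | $-0.000529$ | $-1.828$ | $-0.00607$ |

For $j\ge3$ we have $\Delta_j>(j\pi)^6$. It follows that $|\theta_j|<9.45/j^5$, $\sum_{j\ge3}|\theta_j|<0.033$ and $-19.6<a_j<0$. All $L_j$ lie in $(-0.062,0)$. Hence $|c_{j1}|<2.1$, and $|c_{jl}|<16/l$ for $l\ge3$. Moreover,

$$Z_{jl}>0,\qquad \sum_lZ_{jl}\le\tfrac18,\qquad \sum_{l\ge5}Z_{1l}=\frac1{16\pi^2},\qquad \sum_l|Y_{jl}|<0.275 .$$

We split (6) into three parts.

- The terms with $j=1$ and $l=1,3$ add up to more than $2.05$.
- For $j=1$ and $l\ge5$ the $Y$ terms are positive. The $Z$ terms total less than $2\kappa\times3.2/(16\pi^2)<0.40$ in modulus.
- The terms with $j\ge3$ total less than $0.033\,(19.6\times0.275+2\kappa\times5.34/8)<0.61$ in modulus.

Therefore $g>2.05-0.40-0.61>1$. ∎

The series converges quickly. Its rows $j=1,3,5,7$ contribute $2.015$, $0.000$, $0.010$ and $0.002$, so that $g\approx2.03$. At $\gamma=0$ the same expansion gives

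$$\int hW'^2\approx194.4,\qquad \int h'WW'=\tfrac12\int W^2\approx98.0,\qquad \int z(WW'_\kappa-W'W_\kappa)\approx0.4 ,$$

and hence $G_{\rm in}\approx30.5$.

For the symmetric law $\mu=1+4\delta T^2$ we obtain, to leading order in $\delta$ and $1/P$,

$$G\approx30.5\,\Big(\frac1P+0.27\,\delta\Big). \tag{7}$$

By this first order estimate, a viscosity that is 10% lower at the plates than at the midplane reverses the mean flow above $P\approx40$.

## IV. A TRANSVERSE INSTABILITY OF CURVATURE-SELECTED ROLLS

Concentric rolls cannot carry a net radial flux, and a radial pressure gradient cancels it. This fixes the wavenumber $k_B$ selected by targets, as follows [3,4,15].

Add to the zig-zag problem a force $F{\bf e}_x$, uniform in $x$ and $z$, chosen so that $J=0$. Let $\lambda=-D_Bq^2+O(q^4)$ be the resulting eigenvalue. Then $k_B$ is defined by $D_B=0$.

**Corollary.** *For small $\gamma$ and $1/P$, the zig-zag eigenvalue of rolls with $k=k_B$ is*

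$$\lambda=-\big[\tfrac12cA^2G+O(A^4)\big]q^2-\big[K+O(A^2+q^2)\big]q^4, \tag{8}$$

*where $c>0$ and $K=-\sigma_{\kappa\kappa}/2>0$. If $G<0$, these rolls are unstable to long undulations for all small $A\ne0$.*

*Proof.* At $A=q=0$ the force drives the flow $Fh$, whose flux is not zero. The constrained problem is therefore also regular.

Both eigenvalues, with and without the constraint, are smooth and even in $A$ and $q$. They vanish at $q=0$ and reduce to $\sigma(k^2+q^2,R_0(k))$ at $A=0$. Thus $D_B=-\sigma_\kappa+O(A^2)$, which gives $k_B=k_c+O(A^2)$. This also gives the $q^4$ term in (8).

At leading order the constraint adds the flow $-Jh/\int h$. By the solvability condition for the first harmonic, this changes $\phi_t$ by $-cJ$, where $c$ is continuous in $\gamma$ and $1/P$.

At $\gamma=1/P=0$ the added flow acts only by advecting the temperature. Projection on $\Theta\sin kx$ then gives

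$$c=\frac{\int h\Theta^2}{\int h\,\int\Theta^2}>0 .$$

The unconstrained diffusion coefficient is therefore $D_B+\frac12cA^2G+O(A^4)$. Setting $D_B=0$ gives (8). ∎

Numerically, $c\approx1.32$ and $N\approx4.92A^2$, so that

$$\tfrac12cA^2G\approx0.42\,k^2N\,(1/P+0.27\,\delta).$$

At $\delta=0$ this reproduces the established large-$P$ coupling constant $0.42/P$ [3,16], which is an independent check of the calculation.

Equation (8) also fixes the role of $\Gamma$. The standard large-$P$ coefficients [1,17] give $N\approx1.43\,\epsilon$ and $K\approx0.075$. With $q=2\pi/\Gamma$, the mean flow controls the longest bending mode when

$$\epsilon\,\Gamma^2\,\big|1/P+0.27\,\delta\big|\gtrsim0.5 . \tag{9}$$

For $\delta=0$ the required size diverges with $P$. For $\delta\neq0$ it has a finite limit.

## V. FREE PLATES AT ARBITRARY AMPLITUDE

With stress-free plates only horizontal viscous stresses resist a large scale flow, and the effect is much stronger. In this section and the next, $P=\infty$.

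We call a roll *nondegenerate* if its linearization is invertible on perturbations with the same period and reflection symmetry. It then belongs to a smooth family in $k$ at fixed $R$. Along this family define the mean normal stress difference

$$\tau(k)=\langle\Pi_{xx}-\Pi_{yy}\rangle=2\langle\mu(T_0)\,\partial_xu_0\rangle .$$

It vanishes for constant viscosity. Periodic cells are understood to contain a whole number of roll periods.

**Theorem 3.** *Let $R$ and $\mu$ be arbitrary. A nondegenerate roll is linearly unstable in every sufficiently large periodic cell if*

$$\tau>0\qquad\text{or}\qquad\partial_k(\tau/k)>0. \tag{10}$$

*Suppose that $\tau>0$ and that the roll is not already unstable to $y$-independent perturbations of its own period. Then the growth rate of undulations tends, as $q\to0$, to*

$$\lambda=\tau/\nu,\qquad \nu=\min_{\chi\ {\rm periodic}}\langle\mu(T_0)\,|{\bf e}_x+\nabla\chi|^2\rangle. \tag{11}$$

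The limit (11) is not zero, so this instability does not slow down as the cell grows.

*Proof.* We may assume that there is no positive eigenvalue among $y$-independent perturbations of the same period, since otherwise the roll is unstable.

*Reduction to one scalar equation.* Take the Bloch vector $\rho{\bf n}$, with ${\bf n}$ a horizontal unit vector. Put ${\bf m}=(n_y,-n_x)$ and $E=e^{i\rho{\bf n}\cdot{\bf x}}$. Introduce the solenoidal displacement $\boldsymbol\xi={\bf m}E/(i\rho)$, and write

$$\hat T=-\boldsymbol\xi\cdot\nabla T_0+E\tilde T,\qquad \hat p=-\boldsymbol\xi\cdot\nabla p_0+E\tilde p,$$

$$\hat{\bf u}=\lambda\boldsymbol\xi-\boldsymbol\xi\cdot\nabla{\bf u}_0+{\bf u}_0\cdot\nabla\boldsymbol\xi+E\tilde{\bf u}.$$

The tilde fields depend on $(x,z)$ and have the period of the roll.

Translation invariance cancels every term in which $\boldsymbol\xi$ is not differentiated. With $\nabla_\rho=\nabla+i\rho{\bf n}$, the linearized equations become $\nabla_\rho\cdot\tilde{\bf u}=0$ and

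$$\lambda\tilde T+{\bf u}_0\cdot\nabla_\rho\tilde T+\tilde{\bf u}\cdot\nabla T_0-\nabla_\rho^2\tilde T=-2({\bf m}\cdot\nabla)({\bf n}\cdot\nabla)T_0-i\rho\,{\bf m}\cdot\nabla T_0, \tag{12}$$

$$\nabla_\rho\cdot\tilde\Pi+R\tilde T{\bf e}_z=({\bf m}\cdot\nabla)\Pi_0\,{\bf n}. \tag{13}$$

Here $\Pi_0$ is the stress of the roll, and

$$\tilde\Pi=-\tilde pI+2\mu\,[e_\rho(\tilde{\bf u})+\lambda e_1+e_2]+2\frac{d\mu}{dT}\,\tilde T\,e({\bf u}_0),$$

$$e_1={\rm sym}({\bf m}\otimes{\bf n}),\qquad e_2={\rm sym}\big[\nabla_\rho\big(({\bf u}_0\cdot{\bf n}){\bf m}\big)-{\bf n}\otimes({\bf m}\cdot\nabla){\bf u}_0\big].$$

The viscosity is evaluated at $T_0$, and $e_\rho$ is $e$ formed with $\nabla_\rho$. On the plates, $\tilde T=\tilde w=\tilde\Pi_{xz}=\tilde\Pi_{yz}=0$.

We first solve an auxiliary problem. We require $\langle\tilde u\rangle=\langle\tilde v\rangle=\langle\tilde p\rangle=0$, and impose (13) only up to a constant horizontal vector.

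At $\rho=0$ its Stokes part is uniquely solvable, by Korn's inequality. The full auxiliary problem is Fredholm of index zero, and by our assumption it is invertible for real $\lambda>0$. Its coefficients are polynomial in $\rho$ and $\lambda$. It therefore stays invertible for small $\rho$ and nearby complex $\lambda$.

Averaging (13) shows that the constant vector is the horizontal part of $i\rho\langle\tilde\Pi\rangle{\bf n}$. For $\rho\ne0$, its component along ${\bf n}$ is removed by adding a constant to $\tilde p$. We thus obtain an eigenmode whenever

$${\cal E}(\lambda,\rho)\equiv{\bf m}\cdot\langle\tilde\Pi\rangle{\bf n}=0 .$$

For $\lambda\neq0$ this mode is nontrivial, because it contains the mean flow $\lambda\boldsymbol\xi$.

*The value at $\lambda=\rho=0$.* At $\rho=0$ the sources preserve the symmetry class in which $\tilde T,\tilde w,\tilde p$ are even in $x$ and $\tilde u,\tilde v$ are odd. In this class the problem is invertible at $\lambda=0$ as well. The in-plane part is so by nondegeneracy, and $\tilde v$ obeys a scalar elliptic equation. Hence ${\cal E}(\lambda,0)$ is real and continuous on $[0,\infty)$.

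At $\lambda=\rho=0$ the equations describe the uniform static shear $\boldsymbol\xi={\bf m}({\bf n}\cdot{\bf x})$. Their solution is the derivative of the family of exact rolls under this shear. Per unit shear, the wavenumber changes by $-kn_xn_y$ and the wavevector turns by the angle $-n_y^2$.

The mean horizontal stress of a roll with unit wavevector $\hat{\bf k}$ is $\tau\,\hat{\bf k}\otimes\hat{\bf k}$ plus an isotropic part. Differentiating it gives

$${\cal E}(0,0)=-k\,\partial_k\tau\,n_x^2n_y^2-\tau n_y^2(n_y^2-n_x^2)=-n_y^2\big[\tau n_y^2+k^2\partial_k(\tau/k)\,n_x^2\big]. \tag{14}$$

Under (10) this is negative for some ${\bf n}$.

*Large $\lambda$.* At $\rho=0$ the Stokes problem gives $\tilde{\bf u}=\lambda{\bf u}_1+{\bf u}_2+{\cal K}\tilde T$, where ${\cal K}:L^2\to H^1$ is bounded. The field ${\bf u}_1$ minimizes $\langle2\mu|e_1+e({\bf u})|^2\rangle$ over admissible solenoidal fields. Call the minimum $\nu({\bf n})$. It is at least $\min\mu>0$, because the horizontal components of $e({\bf u})$ have zero mean.

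The operator acting on $\tilde T$ in (12) is $\lambda$ minus a bounded perturbation of a dissipative operator. Its inverse is $O(1/\lambda)$ in $L^2$, while the source is $O(\lambda)$. So $\tilde T$ stays bounded. Using the minimizing property of ${\bf u}_1$, we find

$${\cal E}(\lambda,0)=\lambda\nu({\bf n})+O(1).$$

*Conclusion.* It follows that ${\cal E}(\lambda,0)$ has a positive zero. The function ${\cal E}$ is analytic in $\lambda$ and continuous in $(\rho,{\bf n})$. By Hurwitz's theorem, the zero persists for small $\rho$ and nearby directions. Every sufficiently large cell admits such a Bloch vector.

Finally, take ${\bf n}={\bf e}_y$ and $\rho=0$. The solution is $\tilde T=\tilde u=\tilde w=0$ and $\tilde v=-u_0+\lambda\chi$, where $\chi$ is the minimizer in (11). Indeed, the part $-u_0$ reduces (13) to the $x$-momentum balance of the roll. Hence ${\cal E}(\lambda,0)=\lambda\nu-\tau$ exactly, which proves (11). ∎

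The criterion can be checked against a known result. Replace $\tau$ by the Reynolds stress $-\langle u_0^2\rangle/P$ of a constant viscosity fluid. Near onset, $\partial_k(\tau/k)=0$ then reads

$$R-R_0(k)=\tfrac{108}7\,\pi^2k_c\,(k_c-k).$$

This is the known skewed varicose boundary for free plates [11,12].

## VI. LOSS OF ALL STABLE ROLLS NEAR ONSET

For free plates and constant viscosity, $k_c^2=\pi^2/2$ and $R_c=27\pi^4/4$. At $P=\infty$ there is a band of stable rolls just above $k_c$ [17]. We now show that this band is not robust. Define

$$B(k)=\frac{64}{\pi^2}\sum_{j=2,4,\dots}\frac{j^2}{(j^2-1)^3}\,\frac{r_j}{1+r_j+r_j^2},\qquad r_j=\frac{d_1}{d_j},$$

with $d_j=j^2\pi^2+k^2$ as before. Its critical value is $B(k_c)\approx0.22$.

**Theorem 4.** *Let $\mu=M(\gamma T)$, and suppose that one of the following holds:*

*(a) $M''(0)<-B(k_c)M'(0)^2$;*

*(b) $M''(0)\ge0$, and $M'(0)$ and $M''(0)$ are not both zero.*

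*Then for each small $\epsilon>0$ there is $\gamma_0>0$ with the following property. For $0<|\gamma|<\gamma_0$, every small-amplitude roll at $R=\frac{27}4\pi^4(1+\epsilon)$ is linearly unstable in all sufficiently large periodic cells.*

Case (b) includes the exponential and linear laws.

*Proof.* Small-amplitude rolls are nondegenerate, because the bifurcation is supercritical.

*The stress.* The function $\tau$ is smooth and even in $A$ and in $\gamma$. It vanishes when either is zero. Hence $\tau=-\gamma^2N\,t(k,N,\gamma)$, with $t$ smooth up to $N=0$. At leading order in the amplitude,

$$\tau=-A^2\int b\,\Theta W'\,dz .$$

Put $\beta=-\gamma M'(0)$. Then $\eta=1+\beta z+O(\gamma^2)$ and $b=-\beta-\gamma^2M''(0)z+O(\gamma^3)$. To first order,

$$W=\sin\pi\zeta+\beta\sum_{j\ {\rm even}}w_j\sin j\pi\zeta ,$$

and the coefficients of $\Theta$ are those of $W$ divided by $d_j$. For even $j$,

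$$\int z\sin\pi\zeta\,\sin j\pi\zeta\,dz=\frac{-4j}{\pi^2(j^2-1)^2},\qquad \int z\cos\pi\zeta\,\cos j\pi\zeta\,dz=\frac{-2(j^2+1)}{\pi^2(j^2-1)^2}.$$

Equation (1) with $V=\sin j\pi\zeta$ and $R\kappa=d_1^3$ therefore gives

$$w_j=\frac{8jd_1}{\pi^4(j^2-1)^3(1+r_j+r_j^2)} .$$

To leading order we also have

$$\int\Theta W'=-\beta\sum_j\frac{2j\pi^2w_j}{d_1d_j},\qquad \int z\Theta W'=-\frac1{4d_1},\qquad N=\frac{A^2}{4d_1}.$$

Combining these,

$$t(k,0,0)=M''(0)+B(k)M'(0)^2. \tag{15}$$

In case (a), $\tau>0$ for all the rolls, and Theorem 3 applies. From now on we assume (b), and treat two ranges of $k$.

*The range $k\ge k_c-\epsilon^{3/2}$.* Each term of $B$ has logarithmic $k$-derivative at most $2k^2/d_1$, which equals $2/3$ at $k_c$. So near $(k_c,0,0)$ we have $t>0$, and the partial derivative of $t/k$ with respect to $k$ is negative.

At $\gamma=0$ the rolls obey $R=R_0(k)[1+N/2+O(N^2)]$ [17]. Thus $N=O(\epsilon)$, and at fixed $R$

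$$\partial_kN=-2\,\frac{\partial_kR_0}{R_0}\,[1+O(\epsilon)]+O(\epsilon^2).$$

Let $C$ and $C'$ denote positive constants independent of $\epsilon$. Throughout the range, $\partial_kN\le C\epsilon^{3/2}$. Wherever $N<\epsilon$, we have $k-k_c\ge C'\epsilon^{1/2}$, and so $\partial_kN\le-C'\epsilon^{1/2}$.

Whether $N\ge\epsilon$ or $N<\epsilon$, it follows that $\partial_k(Nt/k)\le-C'\epsilon$ at fixed $R$, up to the edge of the band. This strict inequality persists for small $\gamma$. Hence $\partial_k(\tau/k)>0$, and Theorem 3 applies.

*The range $k\le k_c-\epsilon^{3/2}$.* We show that these rolls are zig-zag unstable already at $\gamma=0$.

Eliminate the velocity, and expand the linearized temperature operator on functions odd in $x$ as ${\cal L}_0+A{\cal L}_1+A^2{\cal L}_2+\dots$. The critical mode is $\psi_1=\sin kx\cos\pi z$. The operator ${\cal L}_1$ couples it only to $\psi_2=\sin2kx\sin2\pi z$.

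Both coupling coefficients vanish at $q=0$, for two reasons. The leading roll velocity has a stream function proportional to $\psi_1$. The Jacobian of $\psi_1$ with $\cos kx\cos\pi z$ is independent of $x$. Each coefficient is therefore $O(q^2)$, and together they contribute $O(A^2q^4)$ to $\lambda$.

The operator ${\cal L}_2$ changes only $R$ and the mean temperature gradient. Hence

$$\lambda=H\,\frac{k^2+q^2}{(d_1+q^2)^2}-(d_1+q^2)+O(A^2q^4+A^4),$$

where $H$ is independent of $q$ and the remainder is smooth in $q^2$. The condition $\lambda=0$ at $q=0$ gives $H=d_1^3/k^2+O(A^4)$. Therefore

$$\frac{\partial\lambda}{\partial q^2}\Big|_{q=0}=\frac{\pi^2}{k^2}-2+O(\epsilon^2)\ge C'\epsilon^{3/2}.$$

By compactness, there is a fixed $q\neq0$ at which $\lambda>0$ on the whole range, including its end point $A=0$. At $q\ne0$ the Stokes problem depends regularly on $\gamma$. The positive eigenvalue thus persists for small $\gamma$ and nearby $q$. ∎

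In a fixed cell the spectrum is continuous in $\gamma$, so a roll that is stable at $\gamma=0$ remains stable for small enough $\gamma$. Theorem 4 therefore shows that the limits $\gamma\to0$ and $\Gamma\to\infty$ do not commute.

## VII. CONCLUDING REMARKS AND PROSPECTS

The conclusion of Ref. [6], that mean flow matters at $P>1$ in large cells, extends all the way to $P=\infty$ once the viscosity varies. For rigid plates the new contribution is given by (3), and (9) shows how it combines with $\epsilon$, $P$ and $\Gamma$. For free plates the size of the cell can compensate for an arbitrarily weak driving, to the point of removing every stable roll near onset.

Our results concern linear stability, and say nothing about the state that follows the instability. For rigid plates they hold near onset. We have not evaluated the constant $g_1$ in (5), which is needed for asymmetric viscosity laws. All fluid properties other than the viscosity were held constant.

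The vicinity of the critical point is a natural place to look for the reversal. There $1/P$ becomes very small, while the critical enhancement of the viscosity gives a negative contribution to $\delta$ in a layer centered on the critical density. The resulting transverse instability is of the kind proposed in Ref. [6] as a route to labyrinths. Whether it is strong enough in those cells remains open.

A more direct test is available in very viscous liquids. For constant viscosity, the wavenumber selected by targets approaches the zig-zag boundary as $P$ grows. By (8), a gap of order $\epsilon G_\mu$ should remain.

---

[1] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[2] E. D. Siggia and A. Zippelius, Phys. Rev. Lett. **47**, 835 (1981).

[3] M. C. Cross, Phys. Rev. A **27**, 490 (1983); M. C. Cross and A. C. Newell, Physica D **10**, 299 (1984).

[4] P. Manneville and J. M. Piquemal, J. Physique Lett. **43**, 253 (1982); Phys. Rev. A **28**, 1774 (1983).

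[5] A. C. Newell, T. Passot, and M. Souli, J. Fluid Mech. **220**, 187 (1990).

[6] M. Assenheimer and V. Steinberg, arXiv:patt-sol/9603002 (1996).

[7] E. Bodenschatz, W. Pesch, and G. Ahlers, Annu. Rev. Fluid Mech. **32**, 709 (2000).

[8] J. R. Royer, P. O'Neill, N. Becker, and G. Ahlers, arXiv:nlin/0404051 (2004).

[9] F. H. Busse and H. Frick, J. Fluid Mech. **150**, 451 (1985); U. Christensen and H. Harder, Geophys. J. Int. **104**, 213 (1991).

[10] E. Palm, J. Fluid Mech. **8**, 183 (1960); F. H. Busse, J. Fluid Mech. **30**, 625 (1967).

[11] A. Zippelius and E. D. Siggia, Phys. Fluids **26**, 2905 (1983); F. H. Busse and E. W. Bolton, J. Fluid Mech. **146**, 115 (1984).

[12] O. Podvigina, arXiv:1003.2579 (2010), in particular Eq. (32).

[13] H. Jeffreys, Proc. R. Soc. London A **118**, 195 (1928); S. Chandrasekhar, *Hydrodynamic and Hydromagnetic Stability*, Oxford University Press (1961).

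[14] M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. **8**, 321 (1971).

[15] Y. Pomeau and P. Manneville, J. Physique **42**, 1067 (1981).

[16] M. R. Paul, M. C. Cross, and P. F. Fischer, arXiv:nlin/0208008 (2002).

[17] A. Schlüter, D. Lortz, and F. H. Busse, J. Fluid Mech. **23**, 129 (1965).
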